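\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mypro}[mydef]{Proposition}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ZFC}{ZFC}
\DeclareMathOperator{\WRP}{WRP}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\PFA}{PFA}

\newcommand{\dL}{\mathbb{L}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
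\newcommand{\uhr}{\upharpoonright}
\newcommand{\ct}[1]{[#1]^{<\omega_1}}

\title[Weak Reflection Implies Reflection Below $\aleph_\omega$]{The Weak Reflection Principle Implies the Reflection Principle Below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove in $\ZFC$ that $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$ whenever $2\leq n<\omega$. Hence the Weak Reflection Principle and the Reflection Principle are equivalent below $\aleph_\omega$, with no assumption on cardinal arithmetic. In particular, $\WRP$ implies that every stationary subset of $\ct{\omega_2}$ reflects to an internally unbounded model. We also show that the passage to $\omega_{n+1}$ is necessary for every $n$, extending a theorem of Krueger.
\end{abstract}

\maketitle

\section*{Introduction}

The reflection of stationary sets of countable sets goes back to Foreman, Magidor and Shelah \cite{FMS}. Let $\lambda\geq\omega_2$ be regular and $S\subseteq\ct{\lambda}$. A \emph{reflection point} of $S$ is a set $X$ of size $\omega_1$ such that $\omega_1\subseteq X\subseteq\lambda$ and $S\cap\ct{X}$ is stationary in $\ct{X}$. We write $\cf(X)$ for the cofinality of the order type of $X$ and consider two principles:
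\begin{enumerate}
\item $\WRP(\lambda)$: every stationary $S\subseteq\ct{\lambda}$ has a reflection point.
\item $\RP(\lambda)$: every stationary $S\subseteq\ct{\lambda}$ has a reflection point $X$ with $\cf(X)=\omega_1$.
\end{enumerate}
The \emph{Weak Reflection Principle} $\WRP$ and the \emph{Reflection Principle} $\RP$ assert these statements for all regular $\lambda\geq\omega_2$.

Foreman and Todorcevic \cite{FT} refined this picture by asking for reflection to models that satisfy a variant of internal approachability (see also \cite{Cox}). The weakest variant is \emph{internal unboundedness}: every countable subset of $N$ is contained in a countable element of $N$. If $N\prec H(\Theta)$ has size $\omega_1$ and is internally unbounded, then $\cf(N\cap\lambda)=\omega_1$ for every regular uncountable $\lambda\in N$. So $\RP$ is the first step from $\WRP$ towards any of these principles, and it is a long-standing question whether $\WRP$ implies $\RP$.

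Earlier work has concentrated on $\omega_2$. K\"onig, Larson and Yoshinobu \cite{KLY} proved that $\WRP(\omega_2)$ implies $\RP(\omega_2)$ if $2^{\omega_1}=\omega_2$. The results obtained without this assumption point the other way. Sakai \cite{SakaiPartial} forced a stationary subset of $\ct{\omega_2}$ all of whose stationary subsets reflect to ordinals of countable cofinality. Krueger \cite{Krueger} then constructed a model in which $\WRP(\omega_2)$ holds and $\RP(\omega_2)$ fails. Usuba \cite{Usuba} obtained such a model from a weakly compact cardinal, and showed that $\RP(\omega_2)$ can fail even if semistationary reflection holds at every cardinal. These results leave open whether $\WRP$ itself implies $\RP(\omega_2)$. We show that it does, and that the same is true at every $\omega_n$:

\begin{mythm}\label{Thm1}
Let $2\leq n<\omega$. Then $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$. Consequently, $\WRP(\omega_n)$ holds for all $n\geq2$ if and only if $\RP(\omega_n)$ holds for all $n\geq 2$.
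\end{mythm}

This settles the question below $\aleph_\omega$. We do not settle it at larger cardinals.

The proof compares two consecutive levels of a single model. Jakob \cite{Jakob} showed that a model which is internally approachable at one level can fail to be internally stationary at the next. We use a constraint that applies when the lower level is badly behaved. If $X\cap\omega_n$ has countable cofinality, then a typical countable subset of $X$ can tell whether $X\cap\omega_{n+1}$ has countable cofinality as well. This lets us turn a counterexample to $\RP(\omega_n)$ into a stationary subset of $\ct{\omega_{n+1}}$ with no reflection point at all.

At $\omega_2$ we reach the hierarchy of Foreman and Todorcevic:

\begin{mythm}\label{Thm2}
Assume $\WRP(\omega_3)$. Let $S\subseteq\ct{\omega_2}$ be stationary and let $\Theta\geq\omega_2$ be regular. There are stationarily many internally unbounded $N\in[H(\Theta)]^{\omega_1}$ such that $N\cap\omega_2$ is a reflection point of $S$.
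\end{mythm}

By Krueger's theorem, the hypothesis of Theorem \ref{Thm1} cannot be weakened to $\WRP(\omega_n)$ when $n=2$. Our last result shows this for all larger $n$. Its assumptions are consistent relative to a supercompact cardinal.

\begin{mythm}\label{Thm3}
Assume $\PFA^+$ and $2^{\mu}=\mu^+$ for all $\mu\geq\omega_1$. Let $\rho\geq\omega_2$ be regular. There is a forcing extension preserving all cardinals up to and including $\rho^+$ in which $\WRP(\rho^+)$ holds and $\RP(\rho^+)$ fails.
\end{mythm}

Thus, granted the consistency of a supercompact cardinal, $\WRP(\omega_m)$ provably implies $\RP(\omega_n)$ if and only if $m>n$.

Section 1 collects the background we need. In Section 2 we introduce short sets, which detect the cofinality at the next level. Section 3 contains the proofs of Theorems \ref{Thm1} and \ref{Thm2}, and Section 4 the proof of Theorem \ref{Thm3}. We end with some remarks and questions.

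\section{Preliminaries}

Our notation follows \cite{Jech}. The next facts are due to Kueker, Menas and Jech respectively (see \cite[Chapter 8]{Jech}).

\begin{myfact}\label{FactBasic}
Let $X\subseteq Y$ be uncountable sets.
\begin{enumerate}
\item $S\subseteq\ct{Y}$ is stationary if and only if for every $F\colon[Y]^{<\omega}\to Y$, some element of $S$ is closed under $F$.
\item If $S\subseteq\ct{Y}$ is stationary, then $\{y\cap X\mid y\in S\}$ is stationary in $\ct{X}$. If $S\subseteq\ct{X}$ is stationary, then $\{y\in\ct{Y}\mid y\cap X\in S\}$ is stationary in $\ct{Y}$.
\item If $S\subseteq\ct{Y}$ is stationary and $f(y)$ is a finite sequence of elements of $y$ for each $y\in S$, then $f$ is constant on a stationary set.
\end{enumerate}
\end{myfact}

By (2), $\WRP(\nu)$ implies $\WRP(\lambda)$ for $\omega_2\leq\lambda\leq\nu$. Note also that if every element of $S$ is closed under some finitary function, then so is every reflection point of $S$.

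The only cardinal arithmetic needed for Theorem \ref{Thm1} comes from reflection itself (see \cite[Section 3]{FJZ}):

\begin{myfact}[Todorcevic]\label{FactTodorcevic}
$\WRP(\omega_2)$ implies $2^{\omega}\leq\omega_2$, and hence $\omega_n^{\omega}=\omega_n$ for $2\leq n<\omega$.
\end{myfact}

Shelah used the following families to restrict the ways in which a cofinality can change while the successor cardinal is preserved (see \cite[Chapter XIII]{Shelah}).

\begin{myfact}\label{FactAD}
Let $\lambda$ be regular. There are unbounded sets $A_\beta\subseteq\lambda$ and functions $\varphi_\beta\colon\beta\to\lambda$, for $\beta<\lambda^+$, such that for each $\beta$ the sets $A_\alpha\smallsetminus\varphi_\beta(\alpha)$, $\alpha<\beta$, are pairwise disjoint.
\end{myfact}

Indeed, take any $\lambda^+$ unbounded subsets of $\lambda$ with pairwise bounded intersections. To define $\varphi_\beta$, enumerate $\beta$ in order type at most $\lambda$, and let $\varphi_\beta(\alpha)$ bound the intersections of $A_\alpha$ with the sets enumerated before it.

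We need a partition property for trees of the kind studied by Rubin and Shelah \cite{RS}. Games like the one in its proof are a standard way to prescribe the supremum of a countable model (see \cite{Velickovic,SV}).

\begin{mylem}\label{LemmaTree}
Let $\nu$ be regular and uncountable, let $s\colon\nu^{<\omega}\to\nu$, and let $\mathcal{U}$ be a family of fewer than $\nu$ subtrees of $\nu^{<\omega}$. Suppose that every $b\in\nu^\omega$ satisfying $b(m)>s(b\uhr m)$ for all $m$ is a branch of some member of $\mathcal{U}$. Then there are $U\in\mathcal{U}$ and a club $C\subseteq\nu$ such that every $\gamma\in C\cap\cof(\omega)$ is the supremum of a branch of $U$.
\end{mylem}

\begin{proof}
For $U\in\mathcal{U}$, consider the game in whose $m$-th round player I chooses $\zeta_m<\nu$ and player II chooses $b(m)$ with $\zeta_m<b(m)<\nu$. Player II wins if $b$ is a branch of $U$. The game is closed for II, so it is determined.

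Suppose I has a winning strategy $\sigma_U$ for every $U$, viewed as a function of the previous moves of II. Recursively choose $b(m)<\nu$ above $s(b\uhr m)$ and above $\sigma_U(b\uhr m)$ for all $U\in\mathcal{U}$. Then $b$ is a branch of some $U$ and defeats $\sigma_U$, a contradiction.

So II has a winning strategy for some $U$. Let $C$ be the club of ordinals closed under it. If $\gamma\in C\cap\cof(\omega)$ and I plays a sequence cofinal in $\gamma$, the strategy produces a branch of $U$ with supremum $\gamma$.
\end{proof}

In Section 4 we use $\PFA^+$ in the following form (see the proof of Theorem 2.53 in \cite{Woodin}, and \cite[Section 2.3]{Cox}).

\begin{myfact}[Woodin]\label{FactWoodin}
Assume $\PFA^+$. Let $\dR$ be proper, let $r\in\dR$ force that $\dot A\subseteq\omega_1$ is stationary, and let $\Theta$ be a sufficiently large regular cardinal. Then for stationarily many $N\prec H(\Theta)$ with $|N|=\omega_1\subseteq N$ there is a filter $J$ on $\dR\cap N$ such that $r\in J$, $J$ meets every dense subset of $\dR$ lying in $N$, and $\{\alpha<\omega_1\mid\exists r'\in J\;(r'\Vdash\check\alpha\in\dot A)\}$ is stationary.
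\end{myfact}

\section{Short Sets}

In this section and in the proof of Theorem \ref{Thm1} we fix $2\leq n<\omega$ and put
$$\lambda:=\omega_n,\qquad\nu:=\omega_{n+1}.$$
Fix $(A_\beta)_{\beta<\nu}$ and $(\varphi_\beta)_{\beta<\nu}$ as in Fact \ref{FactAD}. For every $\delta\in\lambda\cap\cof(\omega)$, fix a cofinal set $c_\delta\subseteq\delta$ of order type $\omega$.

Expand $(H(\nu^+),\in)$ by a well-order and by the sequences $(A_\beta)_{\beta<\nu}$ and $(\varphi_\beta)_{\beta<\nu}$. For $x\subseteq\nu$, let $\cl(x)$ be the intersection of $\nu$ with the Skolem hull of $x$ in this structure. We call $x$ \emph{closed} if $\cl(x)=x$. If $x$ is closed, then $x\cap\omega_1$ is an ordinal, and for $k\leq n+1$ the set $x\cap\omega_k$ has no largest element.

For infinite $\beta<\nu$, let $e_\beta\colon|\beta|\to\beta$ be the least bijection. If $x$ is closed and $\beta\in x$ is infinite, then $x\cap\beta=e_\beta[x\cap|\beta|]$. It follows that
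\begin{equation}\label{EndExt}
\text{if $x\subseteq x'$ are closed and $x\cap\lambda=x'\cap\lambda$, then $x$ is an initial segment of $x'$.}
\end{equation}

\begin{mydef}
Let $X\subseteq\nu$ have size at most $\omega_1$.
\begin{enumerate}
\item The \emph{pattern} of $X$ is $K(X):=\{k\mid 2\leq k\leq n\text{ and }\cf(X\cap\omega_k)=\omega\}$.
\item For $k\in K(X)$, the \emph{shadow} of $X$ at $k$ is
$$\sh_k(X):=\{\min(X\smallsetminus\xi)\mid\xi\in c_{\sup(X\cap\omega_k)}\}.$$
For $K\subseteq K(X)$, let $\sh_K(X):=\bigcup_{k\in K}\sh_k(X)$.
\item For $K\subseteq K(X)$ and finite $p\subseteq X\cap\lambda$, let
$$B_K(X,p):=\cl(\sh_K(X)\cup p)\cap\lambda.$$
\end{enumerate}
\end{mydef}

These objects depend only on $X\cap\lambda$. The set $\sh_k(X)$ is a countable cofinal subset of $X\cap\omega_k$. So if $X$ is closed and $n\in K$, then $B_K(X,p)$ is a countable cofinal subset of $X\cap\lambda$. Shadows are useful because all sufficiently large subsets of $X$ compute them correctly:
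\begin{equation}\label{Stable}
\text{if $\sh_K(X)\subseteq x\subseteq X$, then $K\subseteq K(x)$ and $\sh_K(x)=\sh_K(X)$.}
\end{equation}

The next lemma says that, below $\aleph_\omega$, a model is internally unbounded relative to its shadows.

\begin{mylem}\label{LemmaCover}
Let $X\subseteq\nu$ be closed with $|X|=\omega_1\subseteq X$, and let $K:=K(X)$. Every countable $a\subseteq X\cap\lambda$ is contained in $B_K(X,p)$ for some finite $p\subseteq X\cap\lambda$.
\end{mylem}

\begin{proof}
We prove this for $a\subseteq X\cap\omega_k$ by induction on $k\leq n$. The case $k=0$ holds because $\omega\subseteq\cl(\emptyset)$.

Let $k\geq1$. If $k\in K$, put $d:=\sh_k(X)\smallsetminus\omega_{k-1}$. Otherwise $\cf(X\cap\omega_k)=\omega_1$, and we let $d$ consist of a single element of $X\cap\omega_k$ above $\omega_{k-1}$ and above all elements of $a$. In both cases $d$ is countable, and each element of $a$ lies below an element of $d$. The set
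$$a':=\bigcup_{\eta\in d}e_\eta^{-1}[a\cap\eta]$$
is a countable subset of $X\cap\omega_{k-1}$, and $a\subseteq\cl(a'\cup d)$. By induction, $a'\subseteq B_K(X,p')$ for some $p'$. Take $p:=p'$ if $k\in K$, and $p:=p'\cup d$ otherwise.
\end{proof}

For a nonempty countable $B\subseteq\lambda$ without a largest element, define
$$Z(B):=\{\beta<\nu\mid A_\beta\cap B\text{ is cofinal in }B\}.$$
The following counting argument is the one Shelah uses in \cite[Chapter XIII]{Shelah}.

\begin{mylem}\label{LemmaCount}
Let $X\subseteq\nu$ be closed and let $B$ be a countable cofinal subset of $X\cap\lambda$. Then $Z(B)\cap X\cap\beta$ is countable for every $\beta\in X$.
\end{mylem}

\begin{proof}
If $\alpha\in Z(B)\cap X\cap\beta$, then $\varphi_\beta(\alpha)\in X\cap\lambda$, so $B$ meets $A_\alpha\smallsetminus\varphi_\beta(\alpha)$. These sets are pairwise disjoint and $B$ is countable.
\end{proof}

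\begin{mydef}
Let $n\in K\subseteq\{2,\dots,n\}$. Let $x\subseteq\nu$ be countable and closed, and let $b$ be a cofinal subset of $x$. We say that $x$ is \emph{$K$-short along $b$} if there are a finite $p\subseteq x\cap\lambda$ and an ordinal $\tau\in x\cap\omega_1$ such that
$$b\subseteq Z(B_K(x,p))\quad\text{and}\quad\otp\big(Z(B_K(x,p))\cap x\big)\leq\tau.$$
We say that $x$ is \emph{$K$-short} if it is $K$-short along some cofinal subset.
\end{mydef}

The requirement that $\tau$ belongs to $x$ will allow us to press down.

\begin{mypro}\label{MainProp}
Let $X\subseteq\nu$ be closed with $|X|=\omega_1\subseteq X$. Let $K:=K(X)$ and suppose $n\in K$.
\begin{enumerate}
\item If $b$ is a countable cofinal subset of $X$, then club many $x\in\ct{X}$ are $K$-short along $b$.
\item If $\cf(X)=\omega_1$, then the $K$-short sets are nonstationary in $\ct{X}$.
\end{enumerate}
\end{mypro}

\begin{proof}
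We start with (1). Since $X$ is closed, $A_\beta\cap X$ is cofinal in $X\cap\lambda$ for every $\beta\in X$. Since $\cf(X\cap\lambda)=\omega$, there is a countable $a\subseteq X\cap\lambda$ such that $A_\beta\cap a$ is cofinal in $X\cap\lambda$ for every $\beta\in b$. By Lemma \ref{LemmaCover}, choose $p$ with $a\subseteq B:=B_K(X,p)$. Then $b\subseteq Z(B)$.

Let $z:=Z(B)\cap X$. It is the union of the sets $z\cap\beta$ for $\beta\in b$, so it is countable by Lemma \ref{LemmaCount}. Put $\tau:=\otp(z)$. Let $x\subseteq X$ be any countable closed set containing $\sh_K(X)\cup p\cup z\cup\{\tau\}$. By \eqref{Stable}, $B_K(x,p)=B$, and $Z(B)\cap x=z$. So $x$ is $K$-short along $b$.

For (2), suppose stationarily many $x\in\ct{X}$ are $K$-short. By pressing down, there is a stationary set $W$ of such $x$ which all contain $\sh_K(X)$ and share the same witnesses $p$ and $\tau$. Let $z:=Z(B_K(X,p))\cap X$. By \eqref{Stable}, for every $x\in W$ the set $z\cap x$ is cofinal in $x$ and has order type at most $\tau$. As $W$ is cofinal in $\ct{X}$, the set $z$ is cofinal in $X$, and therefore uncountable. But then some $x\in W$ contains the first $\tau+1$ elements of $z$, a contradiction.
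\end{proof}

\section{Reflection to Sets of Uncountable Cofinality}

Starting from a counterexample to $\RP(\lambda)$, we will impose two requirements on countable subsets $x$ of $\nu$. Shortness rules out reflection points of cofinality $\omega_1$. Making $\sup(x)$ determine $x\cap\omega_1$ rules out those of cofinality $\omega$. The main task is to meet both requirements on a stationary set.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Assume $\WRP(\nu)$, so that $\lambda^\omega=\lambda$ by Fact \ref{FactTodorcevic}. Suppose toward a contradiction that $S_0\subseteq\ct{\lambda}$ is stationary and has no reflection point of cofinality $\omega_1$. We may assume that $\cl(y)\cap\lambda=y$ for all $y\in S_0$. Then no reflection point of $S_0$ has a largest element, so all of them have cofinality $\omega$.

For $S\subseteq S_0$, let $\cK(S)$ be the set of patterns of reflection points of $S$. This set is finite, and it can only shrink when $S$ does. Choose a stationary $S\subseteq S_0$ for which $\cK:=\cK(S)$ has the least possible size. Then $n\in K$ for every $K\in\cK$, and
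\begin{equation}\label{Minimal}
\cK(S')=\cK\text{ for every stationary }S'\subseteq S.
\end{equation}

Partition $\nu\cap\cof(\omega)$ into stationary sets $E_\alpha$, $\alpha<\omega_1$. Let $T$ consist of all countable closed $x\subseteq\nu$ such that
\begin{enumerate}
\item[(a)] $x\cap\lambda\in S$;
\item[(b)] $x$ is $K$-short for every $K\in\cK$;
\item[(c)] $\sup(x)\in E_{x\cap\omega_1}$.
\end{enumerate}

\begin{myclaim}
$T$ has no reflection point.
\end{myclaim}

\begin{proof}
Suppose $X$ is one. Then $X$ is closed. By (a) and Fact \ref{FactBasic}, $X\cap\lambda$ is a reflection point of $S$, so $K(X)\in\cK$. By (b) and Proposition \ref{MainProp}(2), $\cf(X)\neq\omega_1$. Hence $\cf(X)=\omega$, and $\sup(X)\in E_\alpha$ for some $\alpha<\omega_1$. Club many $x\in\ct{X}$ are cofinal in $X$ and have $\alpha$ as an element. None of them satisfies (c).
\end{proof}

It remains to show that $T$ is stationary, since this contradicts $\WRP(\nu)$. Let $F\colon[\nu]^{<\omega}\to\nu$. For $x\subseteq\nu$, let $\cl_F(x)$ be the least closed superset of $x$ which is also closed under $F$. For $t\in\nu^{<\omega}$, put
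$$s(t):=\sup\big(\cl_F(\lambda\cup\ran(t))\big)<\nu.$$
Call a finite or infinite sequence $b$ of ordinals below $\nu$ \emph{fast} if $b(m)>s(b\uhr m)$ for all $m\in\dom(b)$. For $y\subseteq\lambda$, we abbreviate $\cl_F(y\cup\ran(b))$ by $y[b]$. If $b\in\nu^\omega$ is fast, then $\ran(b)$ is cofinal in $y[b]$, because $y[b]=\bigcup_m y[b\uhr m]$ and $y[b\uhr m]\subseteq b(m)$.

\begin{myclaim}
For every fast $b\in\nu^\omega$ there is $y\in S$ such that $y[b]\cap\lambda=y$ and $y[b]$ is $K$-short along $\ran(b)$ for every $K\in\cK$.
\end{myclaim}

\begin{proof}
Club many $y\in\ct{\lambda}$ satisfy $y[b]\cap\lambda=y$. Suppose the claim fails. As $\cK$ is finite, there are $K\in\cK$ and a stationary $S'\subseteq S$ such that for every $y\in S'$, we have $y[b]\cap\lambda=y$ and $y[b]$ is not $K$-short along $\ran(b)$.

By \eqref{Minimal}, $S'$ has a reflection point $Y$ with $K(Y)=K$. Let $X:=Y[b]$. Every finite subset of $Y$ is contained in an element of $S'\cap\ct{Y}$, so $X\cap\lambda=Y$. Thus $X$ is closed, $|X|=\omega_1\subseteq X$, $K(X)=K$, and $\ran(b)$ is cofinal in $X$.

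By Proposition \ref{MainProp}(1), club many $x\in\ct{X}$ are $K$-short along $\ran(b)$. Club many $x\in\ct{X}$ also satisfy $x=(x\cap\lambda)[b]$, since each element of $X$ is generated by $\ran(b)$ and finitely many elements of $Y$. Finally, by Fact \ref{FactBasic}, stationarily many $x\in\ct{X}$ satisfy $x\cap\lambda\in S'$. A set $x$ with all three properties contradicts the choice of $S'$.
\end{proof}

The set $y$ given by the claim depends on $b$. To arrange (c), we need a single $y$ that works for many values of $\sup(\ran(b))$.

A \emph{label} is a tuple $\ell=(y,(p_K,\tau_K)_{K\in\cK})$ where $y\in S$, each $p_K$ is a finite subset of $y$, and each $\tau_K$ is in $y\cap\omega_1$. There are at most $\lambda^\omega=\lambda$ labels. Given $\ell$, write $Z_K:=Z(B_K(y,p_K))$, and let $U_\ell$ consist of all fast $t\in\nu^{<\omega}$ such that $y[t]\cap\lambda=y$ and, for every $K\in\cK$,
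$$\ran(t)\subseteq Z_K\quad\text{and}\quad\otp(Z_K\cap y[t])\leq\tau_K.$$
Each $U_\ell$ is closed under initial segments. By the last claim, every fast $b\in\nu^\omega$ is a branch of some $U_\ell$. So Lemma \ref{LemmaTree} yields a label $\ell=(y,(p_K,\tau_K)_{K\in\cK})$ and a club $C\subseteq\nu$ such that every element of $C\cap\cof(\omega)$ is the supremum of a branch of $U_\ell$.

Choose $\gamma\in C\cap E_{y\cap\omega_1}$ and a branch $b$ of $U_\ell$ with supremum $\gamma$. Let $x:=y[b]$. Then $x$ is closed under $F$, $x\cap\lambda=y$ and $\sup(x)=\gamma$, so (a) and (c) hold. By \eqref{EndExt}, each $y[b\uhr m]$ is an initial segment of $x$. Hence, for every $K\in\cK$,
$$\otp(Z_K\cap x)=\sup_{m<\omega}\otp(Z_K\cap y[b\uhr m])\leq\tau_K.$$
Moreover, $\ran(b)\subseteq Z_K$ and $B_K(x,p_K)=B_K(y,p_K)$. So $x$ is $K$-short along $\ran(b)$, which gives (b). Thus $x\in T$, and $T$ is stationary.
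\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $C\subseteq[H(\Theta)]^{\omega_1}$ be club. Build a continuous increasing chain $(N_\xi)_{\xi<\omega_2}$ of elementary submodels of $H(\Theta)$ in $C$, with $\omega_1\subseteq N_0$ and $N_\xi\in N_{\xi+1}$. The set $D:=\{\delta<\omega_2\mid N_\delta\cap\omega_2=\delta\}$ is club in $\omega_2$.

After intersecting $S$ with a club, we may assume that every $x\in S$ is the set of ordinals of an elementary submodel of $(H(\omega_2),\in,D)$. By Theorem \ref{Thm1}, $S$ has a reflection point of cofinality $\omega_1$. It contains $\omega_1$, so by our assumption on $S$ it is an ordinal $\delta$, and $\delta\in D$.

Every countable subset of $N_\delta$ is contained in some $N_\xi$ with $\xi<\delta$. There is a bijection $f\colon\omega_1\to N_\xi$ in $N_\delta$, so the subset is contained in $f[\alpha]\in N_\delta$ for some $\alpha<\omega_1$. Thus $N_\delta\in C$ is internally unbounded, and $N_\delta\cap\omega_2=\delta$ is a reflection point of $S$.
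\end{proof}

\section{Separating the Principles at a Single Cardinal}

We now prove Theorem \ref{Thm3}. Throughout this section we assume its hypotheses and put $\lambda:=\rho^+$. Note that $\rho^{<\rho}=\rho$.

The plan follows the work at $\omega_2$ in \cite{SakaiPartial,Krueger,Usuba}. We add a stationary set with no reflection point of cofinality $\omega_1$, and make all of its stationary subsets reflect to sets of countable cofinality. The second step is achieved by uniformizing the colorings of a ladder system. Reflection for the remaining stationary sets comes from $\PFA^+$ in the ground model.

\begin{mydef}
A \emph{ladder system} is a function $g$ on a subset of $\lambda\cap\cof(\omega)$ such that each $g(\delta)$ is a cofinal subset of $\delta$ of order type $\omega$. A \emph{disjointification} of $g$ is a choice of pairwise disjoint cofinite subsets $t(\delta)\subseteq g(\delta)$ for $\delta\in\dom(g)$. We call $g$ \emph{free} if it has a disjointification. A set $X$ is \emph{$g$-saturated} if each $g(\delta)$ is either almost contained in $X$ or almost disjoint from $X$. Here ``almost'' means up to a finite set.
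\end{mydef}

If $t$ is a disjointification of $g$, then adding to a set $X$ all those $t(\delta)$ which meet $X$ gives a $g$-saturated set of size at most $|X|+\omega$. We denote this set by $X^t$.

Let $\dL$ consist of all pairs $(\gamma,g)$ such that $\gamma<\lambda$ and $g$ is a free ladder system with $\dom(g)\subseteq\gamma+1$. We let $(\gamma',g')\leq(\gamma,g)$ if $\gamma'\geq\gamma$ and $g'\uhr(\gamma+1)=g$.

We define posets $\dP_\xi$ for $\xi\leq\lambda^+$ by recursion. Along the way we choose $\dP_\xi$-names $\dot h_\xi$ for functions from $\lambda$ to $\rho$, by a bookkeeping specified below.

\begin{mydef}
$\dP_\xi$ consists of all $p=(\gamma^p,g^p,X^p,f^p)$ such that:
\begin{enumerate}
\item $(\gamma^p,g^p)\in\dL$, and $X^p\subseteq\gamma^p$ is a $g^p$-saturated set of size ${<}\,\rho$.
\item $f^p$ is a function on a subset of $\xi$ of size ${<}\,\rho$.
\item For $\eta\in\dom(f^p)$, the tuple $p\uhr\eta:=(\gamma^p,g^p,X^p,f^p\uhr\eta)$ is in $\dP_\eta$, and $f^p(\eta)$ is a $\dP_\eta$-name. The condition $p\uhr\eta$ forces that $f^p(\eta)$ is a function from $X^p$ to $\rho$ and that, whenever $g^p(\delta)$ is almost contained in $X^p$, this function takes the value $\dot h_\eta(\delta)$ at almost all points of $g^p(\delta)$.
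\end{enumerate}
We let $q\leq p$ if $(\gamma^q,g^q)\leq(\gamma^p,g^p)$, $X^q\supseteq X^p$, $\dom(f^q)\supseteq\dom(f^p)$, and $q\uhr\eta\Vdash f^q(\eta)\supseteq f^p(\eta)$ for all $\eta\in\dom(f^p)$. We put $\dP:=\dP_{\lambda^+}$.
\end{mydef}

All the lower bounds we need come from one lemma.

\begin{mylem}\label{LemmaAmalg}
Let $\zeta\leq\xi\leq\lambda^+$, let $D\subseteq\dP_\xi$ have size ${<}\,\rho$, and let $r\in\dP_\zeta$ be a lower bound of $\{p\uhr\zeta\mid p\in D\}$. Let $a\subseteq[\zeta,\xi)$ have size ${<}\,\rho$ and contain $\dom(f^p)\smallsetminus\zeta$ for all $p\in D$. For $\eta\in a$, put $D_\eta:=\{p\in D\mid\eta\in\dom(f^p)\}$ and $Y_\eta:=\bigcup_{p\in D_\eta}X^p$, and suppose:
\begin{enumerate}
\item every lower bound of $\{p\uhr\eta\mid p\in D\}$ forces the functions $f^p(\eta)$, $p\in D_\eta$, to be pairwise compatible;
\item if $g^r(\delta)\cap Y_\eta$ is infinite, then $g^r(\delta)$ is almost contained in $X^p$ for some $p\in D_\eta$.
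\end{enumerate}
Then $D$ has a lower bound $q$ with $q\uhr\zeta=r$ and $\dom(f^q)\smallsetminus\zeta=a$.
\end{mylem}

\begin{proof}
Fix a disjointification $t$ of $g^r$. We define $f^q(\eta)$ by recursion on $\eta\in a$, maintaining that $q\uhr\eta$ is a condition below $p\uhr\eta$ for all $p\in D$. Let $f^q(\eta)$ name the function on $X^r$ which agrees with $\bigcup_{p\in D_\eta}f^p(\eta)$ on $Y_\eta$, has the value $\dot h_\eta(\delta)$ on $(t(\delta)\cap X^r)\smallsetminus Y_\eta$ for each $\delta$, and is $0$ elsewhere. This is well defined by (1).

Suppose $g^r(\delta)$ is almost contained in $X^r$. If it is almost disjoint from $Y_\eta$, the requirement at $\delta$ holds by construction. Otherwise, by (2), it is almost contained in some $X^p$ with $p\in D_\eta$. Then $\delta\leq\gamma^p$, so $\delta\in\dom(g^p)$, and $f^p(\eta)$ already meets the requirement.
\end{proof}

Hypothesis (1) holds whenever $D$ is directed. Hypothesis (2) holds whenever $D$ is finite, since each $X^p$ is $g^r$-saturated. If $D$ is directed and $a$ is as small as possible, then every $Y_\eta$ equals $\bigcup_{p\in D}X^p$, and it suffices to verify (2) with $D$ in place of $D_\eta$.

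Applying the lemma to singletons gives the following. The maps $p\mapsto p\uhr\zeta$ and $p\mapsto(\gamma^p,g^p)$ are projections, and $\dP_\zeta$ is a complete suborder of $\dP_\xi$. For $\beta<\lambda$, $Y\in[\lambda]^{<\rho}$ and $\eta<\xi$, the conditions $p$ with $\gamma^p>\beta$, $Y\subseteq X^p$ and $\eta\in\dom(f^p)$ are dense in $\dP_\xi$.

Call $p$ \emph{determined} if $p\uhr\eta$ decides $f^p(\eta)$ for every $\eta\in\dom(f^p)$.

\begin{mylem}\label{LemmaDist}
For $\xi\leq\lambda^+$, $\dP_\xi$ is ${<}\,\rho$-distributive, and the determined conditions are dense in $\dP_\xi$.
\end{mylem}

\begin{proof}
Let $p_0\in\dP_\xi$, let $\mu<\rho$, and let $(O_i)_{i<\mu}$ be open dense sets. We build a descending sequence of conditions $p_i=(\gamma_i,g_i,X_i,f_i)$ for $i\leq\mu$, together with disjointifications $t_i$ of $g_i$. At successor steps, choose $p_{i+1}\in O_i$ such that $\gamma_{i+1}>\gamma_i$ and $X_{i+1}\supseteq(X_i)^{t_j}$ for all $j\leq i$.

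At a limit $i$, let $\gamma_i:=\sup_{j<i}\gamma_j$, $g_i:=\bigcup_{j<i}g_j$ and $X_i:=\bigcup_{j<i}X_j$. Thus $\gamma_i\notin\dom(g_i)$. Since the same was done at earlier limits, every $\delta\in\dom(g_i)$ above $\gamma_0$ lies in an interval $(\gamma_j,\gamma_{j+1}]$. Taking $t_{j+1}(\delta)\smallsetminus\gamma_j$ for such $\delta$, and $t_0(\delta)$ for $\delta\leq\gamma_0$, shows that $g_i$ is free.

Suppose $j<i$, $\delta\in\dom(g_j)$ and $g_j(\delta)\cap X_i$ is infinite. Then $t_j(\delta)$ meets $X_k$ for some $k\in[j,i)$, and so $t_j(\delta)\subseteq X_{k+1}$. Hence $X_i$ is $g_i$-saturated, and Lemma \ref{LemmaAmalg} with $\zeta=0$ provides a lower bound $p_i$ with $\dom(f_i)=\bigcup_{j<i}\dom(f_j)$. This proves distributivity.

For the second statement, run the construction with $\mu=\omega$, using distributivity to make $p_{i+1}$ decide $f_i(\eta)$ for all $\eta\in\dom(f_i)$. Since $f_i(\eta)$ is a $\dP_\eta$-name, $p_{i+1}\uhr\eta$ already decides it. Then $p_\omega$ is determined, because $p_\omega\uhr\eta$ forces $f_\omega(\eta)$ to be the union of the $f_i(\eta)$.
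\end{proof}

For a $\dP$-generic filter $G$, let $g:=\bigcup_{p\in G}g^p$ and $E:=\dom(g)$. Each $g\uhr\beta$ with $\beta<\lambda$ is free.

\begin{mylem}\label{LemmaCC}
$\dP$ is $\lambda^+$-cc and preserves all cardinals up to and including $\lambda$. It forces that $E$ and $(\lambda\cap\cof(\omega))\smallsetminus E$ are stationary.
\end{mylem}

\begin{proof}
For $\dL$, the construction in Lemma \ref{LemmaDist} can be run for any $\mu<\lambda$, ignoring the last two coordinates. So $\dL$ is ${<}\,\lambda$-distributive. Given a name for a club in $\lambda$, run it for $\omega$ steps, forcing an element of the club into each interval $(\gamma_i,\gamma_{i+1})$. The limit condition forces $\gamma_\omega$ to be in the club and outside $E$. We may instead add an arbitrary ladder at $\gamma_\omega$. This preserves freeness, since the new ladder is almost disjoint from all the others. So $\dL$ forces both sets to be stationary.

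The values decided by a determined condition form a partial function from $\lambda^+\times\lambda$ to $\rho$ of size ${<}\,\rho$. Suppose $p$ and $q$ are determined, their partial functions are compatible, and $(\gamma^q,g^q)\leq(\gamma^p,g^p)$. By Lemma \ref{LemmaAmalg}, they have a lower bound whose first three coordinates are $\gamma^q$, $g^q$ and $X^p\cup X^q$.

An $\dL$-generic filter is linearly ordered, and $\rho^{<\rho}=\rho$ holds in the extension by $\dL$. By the $\Delta$-system lemma, the quotient of $\dP$ by such a filter is therefore $\lambda$-cc. So it preserves $\lambda$ and the stationary subsets of $\lambda$. As $|\dL|=\lambda$, it also follows that $\dP$ is $\lambda^+$-cc. Cardinals up to $\rho$ are preserved by Lemma \ref{LemmaDist}.
\end{proof}

For $\xi<\lambda^+$, $\dP_\xi$ has only $\lambda$ determined conditions up to equivalence. By the chain condition, every function from $\lambda$ to $\rho$ in $V[G]$ has a $\dP_\xi$-name for some $\xi<\lambda^+$. Since $2^\lambda=\lambda^+$, the usual bookkeeping ensures that each such function is named by some $\dot h_\xi$. By density, $V[G]$ then satisfies:
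\begin{itemize}
\item[(U)] For every $h\colon E\to\rho$ there is $f\colon\lambda\to\rho$ such that, for each $\delta\in E$, $f$ takes the value $h(\delta)$ at almost all points of $g(\delta)$.
\end{itemize}
In $V[G]$, define
$$S:=\{x\in\ct{\lambda}\mid\sup(x)\in E\text{ and }x\cap g(\sup(x))\text{ is infinite}\}.$$

\begin{mylem}\label{LemmaFail}
In $V[G]$, $S$ is stationary and has no reflection point of cofinality $\omega_1$.
\end{mylem}

\begin{proof}
Given $F\colon[\lambda]^{<\omega}\to\lambda$, choose $\delta\in E$ closed under $F$. The closure of $g(\delta)$ under $F$ is in $S$.

Suppose $X$ is a reflection point of $S$, and let $t$ be a disjointification of $g\uhr(\sup(X)+1)$. Each $x\in S\cap\ct{X}$ contains a point of $t(\sup(x))$, and this point determines $\sup(x)$. By pressing down, $\sup(x)$ is constant on a stationary subset of $\ct{X}$. So $\cf(X)\neq\omega_1$.
\end{proof}

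\begin{mylem}\label{LemmaOutside}
In $V[G]$, every stationary $T\subseteq\ct{\lambda}\smallsetminus S$ has a reflection point.
\end{mylem}

\begin{proof}
Let $p_0$ force that $\dot T$ is such a set. We find an extension of $p_0$ forcing that $\dot T$ has a reflection point.

In $V[G]$, let $\dQ$ consist of the continuous increasing sequences in $\ct{\lambda}\smallsetminus S$ of countable successor length, ordered by end-extension. We use the following standard property of this poset. If $M$ is a countable elementary submodel of a large $H(\Theta)$ with $\dQ\in M$ and $M\cap\lambda\notin S$, then every condition in $M$ has an extension which lies in all open dense sets from $M$ and has the entry $M\cap\lambda$ at position $M\cap\omega_1$. Consequently, $\dQ$ adds no countable sequences of ordinals. It adds a continuous chain $(x_\alpha)_{\alpha<\omega_1}$ with union $\lambda$, and $\{\alpha\mid x_\alpha\in T\}$ is stationary.

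The iteration $\dP*\dot\dQ$ is proper. To see this, let $M$ be a suitable countable model in $V$. Run the construction of Lemma \ref{LemmaDist} for $\omega$ steps with conditions from $M$, meeting all open dense sets in $M$. The limit condition is $M$-generic and forces $\sup(M\cap\lambda)\notin E$. So it forces $M[G]\cap\lambda=M\cap\lambda\notin S$, and the property above applies to $M[G]$.

\begin{myclaim}
$\dP*\dot\dQ$ forces that $g$ is free.
\end{myclaim}

\begin{proof}
After passing to a club of indices, we may assume that each $x_\alpha$ has the form $M\cap\lambda$ for a countable $M\prec H(\lambda^+)^{V[G]}$ with $g\in M$. If $\delta\in E\cap x_\alpha$, then $g(\delta)\subseteq x_\alpha$.

If $\delta\in E\smallsetminus x_\alpha$, then $g(\delta)\cap x_\alpha$ is finite. This is clear for $\delta>\sup(x_\alpha)$, and for $\delta=\sup(x_\alpha)$ it holds because $x_\alpha\notin S$. If $\delta<\beta\in x_\alpha$, take a disjointification $t\in M$ of $g\uhr\beta$. Then $t(\delta)\cap M=\emptyset$, since $\delta$ is definable from $t$ and any point of $t(\delta)$.

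For each $\alpha$, the countably many ladders $g(\delta)$ with $\delta\in x_{\alpha+1}\smallsetminus x_\alpha$ therefore have pairwise disjoint cofinite subsets inside $x_{\alpha+1}\smallsetminus x_\alpha$. Likewise, those with $\delta\in x_0$ have such subsets inside $x_0$. Together these form a disjointification.
\end{proof}

Let $\dot t$ name a disjointification of $g$. Apply Fact \ref{FactWoodin} in $V$ to $\dP*\dot\dQ$, the condition $(p_0,1)$, and a name for $\{\alpha\mid\dot x_\alpha\in\dot T\}$. We obtain a model $N$, containing all relevant objects, and a filter $J$. Let $D\subseteq\dP\cap N$ be the directed set of first coordinates of elements of $J$.

Each proper initial segment of the generic chain is decided by an element of $J$. So $J$ interprets the chain as a continuous chain $(y_\alpha)_{\alpha<\omega_1}$ of countable elements of $N$ with union $N\cap\lambda$. For stationarily many $\alpha$, some $p\in D$ forces $\check y_\alpha\in\dot T$. Put
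$$\gamma^*:=\sup(N\cap\lambda),\qquad g^*:=\bigcup_{p\in D}g^p,\qquad X^*:=\bigcup_{p\in D}X^p.$$
Then $|X^*|<\rho$, and $C:=\{0\}\cup\{\sup(y_\alpha)\mid\alpha<\omega_1\}$ is a club in $\gamma^*$ contained in $N$. For $p\in D$, fix a disjointification $t_p\in N$ of $g^p$.

We check that $g^*$ is free. For $\delta\in\dom(g^*)\cap N$, use the value of $\dot t(\delta)$ decided by $J$. These are pairwise disjoint subsets of $N$. Every other $\delta\in\dom(g^*)$ lies strictly between two consecutive points $\beta<\beta'$ of $C$. For each such interval fix $p\in D$ with $\gamma^p\geq\beta'$, and use $t_p(\delta)\smallsetminus\beta$. These sets are pairwise disjoint. They are also disjoint from $N$, because $\delta\notin N$.

Next, suppose $p\in D$ and $g^p(\delta)\cap X^*$ is infinite. Then $t_p(\delta)$ meets $X^q$ for some $q\in D$. The set $(X^q)^{t_p}$ belongs to $N$, so by genericity it is contained in $X^r$ for some $r\in D$. Hence $g^p(\delta)$ is almost contained in $X^r$.

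Thus $(\gamma^*,g^*,X^*,\emptyset)\in\dP_0$, and Lemma \ref{LemmaAmalg} gives a lower bound of $D$. Since $\dP$ adds no subsets of $\omega_1$, this extension of $p_0$ forces that $N\cap\lambda$ is a reflection point of $\dot T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Work in $V[G]$. By Lemma \ref{LemmaFail}, $\RP(\lambda)$ fails.

We first verify $\WRP(\rho)$. Let $T\subseteq\ct{\rho}$ be stationary. Given $F\colon[\lambda]^{<\omega}\to\lambda$, choose $\delta\in(\lambda\cap\cof(\omega))\smallsetminus E$ above $\rho$ and closed under $F$. By Fact \ref{FactBasic}, there is a countable cofinal $x\subseteq\delta$ which is closed under $F$ and satisfies $x\cap\rho\in T$. So $\{x\in\ct{\lambda}\smallsetminus S\mid x\cap\rho\in T\}$ is stationary. It has a reflection point $X$ by Lemma \ref{LemmaOutside}, and then $X\cap\rho$ is a reflection point of $T$.

For $\WRP(\lambda)$, Lemma \ref{LemmaOutside} leaves only the case of a stationary $T\subseteq S$. It suffices to find $\delta\in E\smallsetminus\rho$ such that $T\cap\ct{\delta}$ is stationary in $\ct{\delta}$. We can then apply $\WRP(\rho)$ through a bijection between $\delta$ and $\rho$ which fixes $\omega_1$ pointwise.

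Suppose there is no such $\delta$. For each $\delta\in E\smallsetminus\rho$, choose $F_\delta\colon[\delta]^{<\omega}\to\delta$ such that no element of $T\cap\ct{\delta}$ is closed under $F_\delta$. For each $\eta<\lambda$, fix an injection $i_\eta\colon\eta\to\rho$. Take a countable $M\prec H(\Theta)$, for a large $\Theta$, which contains $g$ and these two sequences and satisfies $x:=M\cap\lambda\in T$. Let $\delta:=\sup(x)$.

Fix a finite $a\subseteq x$. For $\varepsilon\in E\smallsetminus\rho$ with $a\subseteq\varepsilon$, put
$$h(\varepsilon):=\{i_\eta(F_\varepsilon(a))\mid\eta\in g(\varepsilon)\text{ and }F_\varepsilon(a)<\eta\},$$
and let $h(\varepsilon):=\emptyset$ for all other $\varepsilon\in E$. Then $h\in M$. Since $|\ct{\rho}|=\rho$, (U) provides a function $f\in M$ that takes the value $h(\delta)$ at almost all points of $g(\delta)$. As $x\in S$, infinitely many of these points lie in $M$. So the countable set $h(\delta)$ is an element, and hence a subset, of $M$. Choose $\eta\in x\cap g(\delta)$ above $F_\delta(a)$. Then $i_\eta(F_\delta(a))\in M$, and therefore $F_\delta(a)\in M$.

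So $x\in T\cap\ct{\delta}$ is closed under $F_\delta$, a contradiction.
\end{proof}

\section{Closing Remarks and Open Questions}

By Theorem \ref{Thm1}, the local principles form a single chain:
$$\WRP(\omega_2)\Longleftarrow\RP(\omega_2)\Longleftarrow\WRP(\omega_3)\Longleftarrow\RP(\omega_3)\Longleftarrow\WRP(\omega_4)\Longleftarrow\cdots$$
Relative to a supercompact cardinal, no arrow reverses. Half of the cases are covered by Krueger's theorem and Theorem \ref{Thm3}. For the others, add a $\square_{\omega_n}$-sequence by initial segments over a model of $\PFA^+$. This adds no subsets of $\omega_n$, so $\RP(\omega_n)$ is preserved. However, $\WRP(\omega_{n+1})$ fails by a theorem of Veli\v{c}kovi\'c (see \cite{Velickovic} and \cite[Section 2]{SV}).

Theorem \ref{Thm1} also shows that $\WRP(\omega_3)$ fails in Usuba's model of semistationary reflection \cite{Usuba}. This gives another proof of Sakai's result \cite{SakaiSemi} that semistationary reflection does not imply $\WRP$.

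We used $\lambda<\aleph_\omega$ in two essential ways: there are only finitely many patterns, and the induction in Lemma \ref{LemmaCover} never passes a singular cardinal. So the first case our method leaves open is the following:

\begin{myque}
Does $\WRP$ imply $\RP(\aleph_{\omega+1})$?
\end{myque}

Our proof controls only the top cofinality of a reflection point. It relies on choosing $x\cap\omega_{n+1}$ freely while keeping $x\cap\omega_n$ inside the given stationary set, and this freedom is absent at lower levels. In particular, the proof does not extend Theorem \ref{Thm2} to $\omega_3$.

\begin{myque}
Does $\WRP$ imply that every stationary subset of $\ct{\omega_3}$ has a reflection point $X$ with $\cf(X\cap\omega_2)=\cf(X)=\omega_1$?
\end{myque}

\end{document}
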